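\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Pro}[Th]{Proposition}
\newtheorem{Le}[Th]{Lemma}
\newtheorem*{ThA}{Theorem A}
\newtheorem*{ThB}{Theorem B}
\newtheorem*{ThC}{Theorem C}
\newtheorem*{Co*}{Corollary}
\theoremstyle{definition}
\newtheorem{De}[Th]{Definition}
\newtheorem{Ex}[Th]{Example}

\DeclareMathOperator{\NK}{NK}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\id}{\mathrm{id}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
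\newcommand{\cP}{\mathcal{P}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Fin}{\mathcal{F}in}
\newcommand{\VC}{\mathcal{VC}yc}
\newcommand{\ot}{\otimes}
\newcommand{\ep}{\epsilon}
\newcommand{\half}{\lfloor n/2\rfloor}

\begin{document}
\title{The Exponents of Nil-Groups and the Relative Assembly Map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We estimate the exponent of the cokernel of the relative assembly map from finite to virtually cyclic subgroups in the $K$-theory of integral group rings. For every finite group $G$, every automorphism $\alpha$ and every degree $n$ we give an explicit annihilator of $\NK_n(\zz G;\alpha)$. Together with lower bounds this yields a trichotomy. The $p$-part of the exponent is trivial if $p$ does not divide $|G|$. It grows linearly in $n$ if the Sylow $p$-subgroups have exponent $p$. In all other cases it grows exponentially. As a consequence, the relative assembly map of a hyperbolic group is bijective in all degrees if and only if the group has no subgroup $C_p\times\zz$ with $p$ prime.
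\end{abstract}

\section{Introduction}

For a group $\Gamma$ let $\cN_n(\Gamma)$ be the cokernel of the relative assembly map
\[
H_n^\Gamma(E_{\Fin}(\Gamma);\mathbf K_\zz)\longrightarrow H_n^\Gamma(E_{\VC}(\Gamma);\mathbf K_\zz).
\]
The map is split injective \cite{Bar}, and its cokernel is built from Nil-groups. Let $G$ be a finite group with an automorphism $\alpha$. Then
\[
\cN_n(G\rtimes_\alpha\zz)\cong\NK_n(\zz G;\alpha)\oplus\NK_n(\zz G;\alpha^{-1}),
\]
where $\NK_n=\mathrm{Nil}_{n-1}$ denotes the Farrell Nil-group. The standard involution interchanges the two summands. Any other infinite virtually cyclic group $V$ has a subgroup $G\rtimes_\alpha\zz$ of index two, where $G$ is the maximal finite normal subgroup of $V$, and $\cN_n(V)\cong\NK_n(\zz G;\alpha)$ \cite{DKR,DQR}. These groups vanish for $n<0$ \cite{FJ}.

Grunewald proved that $\cN_n(\Gamma)$ is always a torsion group \cite{Gru}. L\"uck and Steimle extended this to regular coefficient rings \cite{LS}. L\"uck showed that $p$-torsion can occur only if $\Gamma$ has an element of order $p$ \cite[Theorem 1.2]{Lue}. Recently Chinburg, Pappas and Taylor, using an argument of Morrow for the twisted case, proved that $\NK_n(\zz G;\alpha)$ has finite exponent \cite{CPT}. Our subject is the size of this exponent.

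Fix a prime $p$. For an abelian group $A$ let $e(A)$ be the least $a\ge0$ with $p^aA_{(p)}=0$, or $\infty$ if there is none. Let $\ell(n)$ be the number of integers $s\geq0$ with $2p^s\le n$. Thus
\[
\ell(n)=v_p\big(\lcm(1,\dots,\half)\big)=\log_pn+O(1),
\]
where the empty least common multiple is $1$.

\subsection*{Annihilators of Nil-Groups}

Let $p^k$ be the largest order of a $p$-element of $G$. In the untwisted case \cite[Section 2.2]{CPT} gives
\[
e(\NK_n(\zz G))\le k(n+3)+v_p(|G|)+a(p,n)+3.
\]
Here $a(p,n)=0$ for $p\ge3+n/2$, and the bound is explicit only in this range. Finding bounds in the twisted case is posed as a problem in \cite[Section 1.4]{CPT}. Our first result covers all $p$, $n$ and $\alpha$, and it lowers the coefficient of $n$ from $k$ to $(k-1)/2$.

\begin{ThA}
Let $G$ be a finite group and let $\alpha$ be an automorphism of order $m$. Let $r$ be the exponent of $G$ divided by the product of the primes dividing $|G|$. For every $n\ge0$ the group $\NK_n(\zz G;\alpha)$ is annihilated by
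\[
(m\,|G|)^2\cdot\lcm(1,\dots,\half)\cdot r^{\half+1}.
\]
\end{ThA}

\subsection*{The Order of Growth}

Both kinds of growth allowed by Theorem A occur, for every $G$ and every $\alpha$.

\begin{ThB}
Let $V$ be an infinite virtually cyclic group. Let $p^k$ be the largest order of a $p$-element of its maximal finite normal subgroup, and put $e_n=e(\cN_n(V))$. There is a constant $c$ such that the following holds for all $n\ge1$.
\begin{enumerate}
\item If $k=0$, then $e_n=0$.
\item If $k=1$, then $|e_n-\log_pn|\le c$.
\item If $k\ge2$, then
\[
(k-1-\delta)\,\frac n2-\log_pn-c\ \le\ e_n\ \le\ (k-1)\,\frac n2+\log_pn+c,
\]
where $\delta=1/p$ for $k=2$ and $\delta=1/(p-1)$ for $k\ge3$.
\end{enumerate}
\end{ThB}

The first case is contained in \cite{Lue}. In the third case $k-1-\delta\ge1/2$. Hence $\NK_n(\zz G;\alpha)$ has $p$-torsion for every prime $p$ dividing $|G|$ and all large $n$. Its exponent grows polynomially in $n$ if and only if $G$ has squarefree exponent. For $k=1$ the theorem determines the $p$-part of the exponent up to a bounded factor. For $k\ge2$ it does not determine the exact rate: the gap $\delta$ remains open.

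\subsection*{The Farrell-Jones Conjecture}

The Farrell-Jones conjecture identifies the target of the relative assembly map with $K_n(\zz\Gamma)$. When it holds, $\cN_n(\Gamma)$ is the summand of $K_n(\zz\Gamma)$ which the finite subgroups miss. We say that $\Gamma$ satisfies (NM) if every infinite virtually cyclic subgroup lies in a unique maximal one and the maximal ones are self-normalizing. Hyperbolic groups satisfy (NM) \cite{LW}, and their finite subgroups have bounded order.

\begin{ThC}
Let $\Gamma$ be a group, and let $k$ be the supremum of $0$ and all $j$ such that $C_{p^j}\times\zz$ embeds into $\Gamma$.
\begin{enumerate}
\item If $k=0$, the relative assembly map is a $p$-local isomorphism.
\item Suppose that $k\ge1$ and that the finite subgroups of $\Gamma$ have bounded order. Let $d\le\infty$ be the dimension of a model for $E_{\VC}(\Gamma)$. There is a constant $c$, depending only on the bound for the orders, such that for $n\ge0$
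\[
e(\cN_n(\Gamma))\le\big(\min(n,d)+1\big)\big((k-1)(\half+1)+\ell(n)+c\big).
\]
\item If in addition $\Gamma$ satisfies (NM), then $e_n=e(\cN_n(\Gamma))$ obeys the estimates of Theorem B.
\end{enumerate}
\end{ThC}

\begin{Co*}
Let $\Gamma$ be hyperbolic. If $\Gamma$ contains $C_p\times\zz$ for no prime $p$, the relative assembly map is bijective in all degrees. Otherwise it is bijective in only finitely many positive degrees.
\end{Co*}

\subsection*{Methods and Related Work}

For a cyclic $p$-group $C$ we use permutation modules to replace $\zz C$ by a connective dg category with finite homology groups. The upper bound comes from the operator $\ep=p-\ind\circ\res$ attached to the subgroup of index $p$. It satisfies $\ep^2=p\ep$, so its order of nilpotence controls the exponent. It vanishes in characteristic $p$, so it raises the Postnikov filtration. The lower bound comes from the fact that a self-map of the circle of degree $p^{k-1}$ acts by $p^{(k-1)i}$ on $H_{2i}(\mathbb{CP}^\infty)$.

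Several ingredients are taken from elsewhere. Permutation modules over cyclic groups were studied homologically by Arnold \cite{Arn}. The ring $E$ of Section \ref{prime} was attached to $\zz C_p$ by Land and Tamme \cite{LT}, and its $K$-theory was computed by Bay\i nd\i r and Moulinos \cite{BM}; see also \cite{Hes}. So the calculation in that section is essentially known, and we repeat it to keep track of automorphisms. Lemma \ref{sequence} adapts an argument of Hesselholt and Nikolaus \cite[Theorem 1.4.1]{HN}. For $\alpha=\id$ the reduction of the upper bound to cyclic $p$-groups is the one used in \cite{CPT}.

\section{A Connective Model for Nil-Groups}

\subsection{Trace Methods}

From now on $\THH$, $\TC$ and the spectra formed from them are $p$-completed. We write $\TT$ for the circle group and $\TT_N\to\TT$ for its connected $N$-fold cover. A cyclotomic spectrum is a spectrum $W$ with $\TT$-action and an equivariant Frobenius $W\to W^{tC_p}$ \cite{NS}. We use the following results.
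\begin{enumerate}
\item[(T1)] $\TC$ is exact and takes $j$-connective cyclotomic spectra to $(j-1)$-connective spectra \cite[Section 2]{CMM}. Hence on connective objects it commutes with homotopy orbits of finite groups.
\item[(T2)] If $W$ is connective with null Frobenius, then $\TC(W)\simeq\Sigma W_{h\TT}$. On objects with $W^{tC_p}=0$ this equivalence is natural \cite[Sections I.4, II.4]{NS}.
\item[(T3)] If $W$ is connective with $C_{p^2}$-action, then $(W_{hC_p})^{t(C_{p^2}/C_p)}=0$ \cite[Lemma I.2.1]{NS}.
\item[(T4)] If a map of connective ring spectra is surjective on $\pi_0$ with nilpotent kernel, then its $p$-completed relative $K$-theory is its relative $\TC$ \cite{DGM}.
\end{enumerate}

We have $\THH(\sph[t])=\sph\oplus L$ with $L=\bigoplus_{m\ge1}\Sigma^\infty_+\TT/C_m$.

\begin{De}
For a dg category $\cS$ put $T(\cS)=\TC(\THH(\cS)\ot L)$ and $T_n(\cS)=\pi_nT(\cS)$.
\end{De}

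Thus $\TC(\cS[t])=\TC(\cS)\oplus T(\cS)$. The functors $\NK$, $\THH$ and $T$ are Morita invariant and take dg quotients to cofiber sequences. For a finite field $\ff$ of characteristic $p$ we have $T_n(\ff)=0$ for $n\ge1$. This follows from the description of $\TC(\ff[t])$ by logarithmic de Rham-Witt cohomology \cite{GH}.

\subsection{Permutation Modules}

Until the end of Section \ref{cyclic}, $C$ is a cyclic group of order $p^k$ with $k\ge1$. Let $H_j$ be its subgroup of order $p^j$ and put $M_j=\zz[C/H_j]$.

\begin{De}
Let $\cY_b$ be the full subcategory of $\zz C$-modules on $M_0,\dots,M_b$. For $0\le a<b\le k$ let $\cS_{a,b}=\cY_b/\cY_a$ be the dg quotient \cite{Dri}. It is obtained by freely adjoining a contracting homotopy to each object of $\cY_a$. We write $\cS(C)=\cS_{0,k}$.
\end{De}

The category $\cY_0$ is the ring $\zz C$, and $\Aut(C)$ acts on all these categories. The morphism complexes of $\cS_{a,b}$ are connective and finitely generated in each degree. Since $p^k\cdot\id_{M_j}$ factors through $M_0$, their homology groups are finite $p$-groups.

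\begin{Le}\label{layers}
\begin{enumerate}
\item $\NK(\cY_k)=0$.
\item For $1\le j\le k$ the endomorphisms of $M_j$ in $\cS_{j-1,j}$ have homology $\ff_p[C/H_j]$ in each even degree $\ge0$, and no other homology.
\end{enumerate}
\end{Le}

\begin{proof}
Let $\mathcal A\subset\mathcal B$ be full subcategories of $\cY_k$ and let $M\in\mathcal B$. Suppose that $J=(\cdots\to J_2\to J_1\to M)$ is a complex such that each $J_i$ with $i\geq 1$ is zero or in $\mathcal A$, and such that $\Hom_C(N,J)$ is acyclic for all $N\in\mathcal A$. Then $J$ is the Bousfield localization of $M$ away from $\mathcal A$. So $\Hom_C(M,J)$ computes the endomorphisms of $M$ in $\mathcal B/\mathcal A$.

For the first claim let $\cY^j$ be the full subcategory on $M_j,\dots,M_k$. For $j<k$ let $J$ be the inclusion $M_{j+1}\cong M_j^{H_{j+1}}\to M_j$. It is bijective on $H_i$-fixed points for $i>j$. Hence $\cY^j/\cY^{j+1}$ is Morita equivalent to the quotient ring $M_j/M_{j+1}=\zz[\zeta_{p^{k-j}}]$ of $\zz[C/H_j]$. These rings and $\cY^k=\zz$ are regular, so $\NK$ vanishes on them.

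For the second claim take the augmented periodic free resolution of $\zz$ over $H_j/H_{j-1}$, and induce it from $H_j$ to $C$. This gives an acyclic complex $J=(\cdots\to M_{j-1}\to M_{j-1}\to M_j)$ on which $H_{j-1}$ acts trivially. So $\Hom_C(M_i,J)=J$ is acyclic for $i<j$, and
\[
\Hom_C(M_j,J)=\zz[C/H_j]\ot\big(\cdots\xrightarrow{p}\zz\xrightarrow{0}\zz\xrightarrow{p}\zz\big).\qedhere
\]
\end{proof}

\begin{Pro}\label{model}
For $n\ge0$ there is an isomorphism
\[
\pi_n\big(\NK(\zz C)^\wedge_p\big)\cong T_{n+1}(\cS(C))
\]
which is compatible with $\Aut(C)$ and with restriction to subgroups.
\end{Pro}

\begin{proof}
By Lemma \ref{layers} the boundary map $\NK(\cS(C))\to\Sigma\NK(\zz C)$ is an equivalence. Let $S$ be the endomorphism dg ring of the sum of the objects of $\cS(C)$. Let $\bar S$ be the quotient of the finite ring $H_0S$ by its radical. It is a product of matrix rings over finite fields of characteristic $p$. So $\NK(\bar S)=0$, and $T_j(\bar S)=0$ for $j\ge1$. By (T4) for $S[t]\to\bar S[t]$ and $S\to\bar S$, the trace $\NK(S)^\wedge_p\to T(S)$ is bijective on $\pi_{n+1}$. Automorphisms and restriction preserve permutation modules and free modules. The compatibilities therefore follow from the naturality of the boundary map and the trace.
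\end{proof}

\subsection{The Top Quotient}\label{prime}

Let $E$ be the endomorphism dg ring of $M_k=\zz$ in $\cS_{k-1,k}$. It is Morita equivalent to $\cS_{k-1,k}$. By the formula in the proof of Lemma \ref{layers}, inflation identifies $E$ with the corresponding ring for $C/H_{k-1}$. So in this subsection we assume $k=1$, and we put $A=\Aut(C)$.

\begin{Pro}\label{top}
For $n\ge0$ we have $e(T_{n+1}(E))=\ell(n)$ and $e(T_{n+1}(E)^A)\ge\ell(n)-1$.
\end{Pro}

\begin{proof}
Free modules form a tensor ideal among the permutation modules. So $E$ is the endomorphism ring of the unit of a symmetric monoidal stable category, and hence an $E_\infty$-ring with $A$-action. By Lemma \ref{layers} and its proof, $E$ is the cofiber of the norm $\zz_{hC}\to\zz$. Passage to the stable module category thus identifies it with the connective cover of $\zz^{tC}$. Hence $\pi_*E=\ff_p[u]$ with $|u|=2$, and $A$ acts on $u$ by a character $\omega$.

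Since $|A|$ is prime to $p$, we have $\pi_0E^{hA}=\ff_p$. The Hopkins-Mahowald theorem (see \cite[Section 4]{MNN}) gives an $E_2$-map $\ff_p\to E^{hA}$. So $E$ is an associative $\ff_p$-algebra with $A$-action, and $u$ identifies it equivariantly with the tensor algebra on $\Sigma^2\omega$. The grading by tensor length gives
\[
\THH(E)=\THH(\ff_p)\oplus\bigoplus_{w\ge1}\THH(\ff_p)\ot S^{\lambda_w}\ot(\TT/C_w)_+ ,
\]
where $\lambda_w=\mathbb C(1)\oplus\dots\oplus\mathbb C(w)$. The Frobenius multiplies $w$ by $p$, and $A$ acts on the homotopy groups of the $w$-th summand by $\omega^w$.

We apply the method of \cite[Section 8]{HM}, which uses genuine fixed points. It shows that the summands with $w\ge1$ contribute
\[
\prod_{p\nmid d}\ \Sigma\lim_s\big(\THH(\ff_p)\ot L\ot S^{\lambda_{dp^s}}\big)^{C_{p^s}}
\]
to $T(E)$. The limit is taken along the restriction maps. The fiber of the map from stage $s$ to stage $s-1$ is the corresponding homotopy orbit spectrum, so it is $2dp^s$-connective. The same holds for stage $0$ itself. As $T_{n+1}(\ff_p)=0$, we obtain
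\[
T_{n+1}(E)\cong\bigoplus_{p\nmid d,\ 2d\le n}\pi_n\big(\THH(\ff_p)\ot L\ot S^{\lambda_{dp^s}}\big)^{C_{p^s}},
\]
where $s=s(d)$ is defined by $2dp^s\le n<2dp^{s+1}$.

The $d$-th summand is a module over $\pi_0\THH(\ff_p)^{C_{p^s}}=\zz/p^{s+1}$. The group $C_{p^s}$ acts trivially on the summand $\Sigma^\infty_+\TT/C_{p^s}$ of $L$. So the $d$-th summand contains $\pi_j(\THH(\ff_p)\ot S^{\lambda_{dp^s}})^{C_{p^s}}$ for $j=n$ and $j=n-1$. For even $j\ge2dp^s$ this group is $\zz/p^{s+1}$ \cite[Proposition 9.1]{HM}. Thus the $d$-th summand has exponent exactly $p^{s(d)+1}$.

The maximum is attained at $d=1$, where $s(1)+1=\ell(n)$. If $\ell(n)\ge2$, the summand $d=p-1$ is present and $s(p-1)+1\ge\ell(n)-1$. The group $A$ acts trivially on it, because $\omega^{p-1}=1$ and $|A|$ is prime to $p$.
\end{proof}

\section{Operations on Graded Categories}

\subsection{Induction and Restriction}

Let $Q$ be a group of order $p$. Let $\cS$ be a connective dg category which is $Q$-graded. This means that its morphism complexes are sums $\bigoplus_{q\in Q}\cS(x,y)_q$, compatibly with composition. We call $q$ the weight.

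\begin{De}
The covering $\tilde\cS$ has objects $(x,a)$ with $a\in Q$, and the morphisms from $(x,a)$ to $(y,b)$ are $\cS(x,y)_{ba^{-1}}$. Let $\ind\colon\tilde\cS\to\cS$ be the projection. Let $\res$ be the functor from $\cS$ to the additive closure of $\tilde\cS$ given by $x\mapsto\bigoplus_a(x,a)$. On $\THH(\cS)$ and $T(\cS)$ we put
\[
\ep=p-\ind\circ\res.
\]
\end{De}

The group $Q$ acts freely on $\tilde\cS$. The operator $\ep$ commutes with graded functors, including those which change weights by an automorphism of $Q$. Since $\res\circ\ind\circ\res\cong\res^{\oplus p}$, we have
\begin{equation}\label{relations}
\res\circ\,\ep=0,\qquad\ep^2=p\ep.
\end{equation}

\begin{Ex}\label{example}
Let $k\ge2$, $H=H_{k-1}$ and $Q=C/H$. For $j<k$ write $M_j=\bigoplus_{a\in Q}M_{j,a}$, where $M_{j,a}$ is spanned by the cosets lying over $a$. A homomorphism has weight $q$ if it shifts the index by $q$. This grades $\cY_{k-1}$. We give the contracting homotopies weight $1$, and obtain gradings on all $\cS_{a,b}$ with $b<k$. Put $\cP=\cS_{0,k-1}$.

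The functor $(M_j,a)\mapsto M_{j,a}$ is an equivalence from $\tilde\cY_{k-1}$ to the category of the $\zz H$-modules $\zz[H/H_j]$. It induces $T(\tilde\cP)\simeq T(\cS(H))$ and identifies $\res$ with restriction to $H$. There is a cofiber sequence
\begin{equation}\label{PSE}
T(\cP)\to T(\cS(C))\to T(E).
\end{equation}
\end{Ex}

The total weight of a cyclic string of morphisms gives a $\TT$-equivariant decomposition $\THH(\cS)=\bigoplus_q\THH(\cS)_q$. We define
\[
X(\cS)=\bigoplus_{q\ne1}\THH(\cS)_q,\qquad \Phi(\cS)=\Sigma\big(X(\cS)\ot L\big)_{h\TT}=\Sigma\bigoplus_{m\ge1}X(\cS)_{hC_m},
\]
and $\Phi_n(\cS)=\pi_n\Phi(\cS)$.

\begin{Le}\label{sequence}
There is a natural cofiber sequence
\[
T(\tilde\cS)_{hQ}\longrightarrow T(\cS)\xrightarrow{\ \pr\ }\Phi(\cS).
\]
The first map is induced by $\ind$. Its composite with $\res$ is the transfer $T(\tilde\cS)_{hQ}\to T(\tilde\cS)$.
\end{Le}

\begin{proof}
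A cyclic string of total weight $q$ has $p$ lifts to $\tilde\cS$. They are permuted freely by $Q$, and their end points differ by $q$. So $\THH(\cS)_q=\THH(\tilde\cS;q)_{hQ}$, where $\THH(\tilde\cS;q)$ is the cyclic bar construction twisted by $q$. The case $q=1$ gives a cofiber sequence of cyclotomic spectra
\[
\THH(\tilde\cS)_{hQ}\to\THH(\cS)\to X(\cS).
\]
Let $q\ne1$. In simplicial degree $j$ the $(j+1)$-st power of the cyclic operator of $\THH(\tilde\cS;q)$ is the action of a generator of $Q$. So the $Q$-action extends to an action of $\TT_p$, with $Q$ as the kernel of $\TT_p\to\TT$. By (T3), both $X(\cS)^{tC_p}$ and $(X(\cS)\ot L)^{tC_p}$ vanish. Now tensor with $L$ and apply (T1) and (T2).

The functor $\res\circ\ind$ is $Q$-equivariantly the composite of $y\mapsto(qy)_{q\in Q}$ with the direct sum functor. Since $T$ preserves finite products, this induces the transfer.
\end{proof}

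\begin{Le}\label{coker}
For $n\geq 0$ the cokernel of $\pr\colon T_{n+1}(\cS)\to\Phi_{n+1}(\cS)$ satisfies $e\le n/(2p-2)+3$.
\end{Le}

\begin{proof}
Put $W=T(\tilde\cS)$. By Lemma \ref{sequence} the cokernel embeds into the kernel of the transfer $\pi_nW_{hQ}\to\pi_nW$. The transfer followed by the projection $W\to W_{hQ}$ is the action of the class $[Q]\in\pi^0(BQ)$ of the universal covering. So the reduced class $p-[Q]$ acts on this kernel as multiplication by $p$. Since $W$ is $(-1)$-connective, every element of $\pi_nW_{hQ}$ comes from the $(n+1)$-skeleton of $BQ$. It remains to show that on this skeleton $p-[Q]$ has $p$-local order at most $p^{(n+2)/(2p-2)+1}$.

Let $p$ be odd. The class is pulled back from $B\Sigma_p$. The spectrum $\Sigma^\infty B\Sigma_p$ is built $p$-locally from mod $p$ Moore spectra with bottom cells in the dimensions $2j(p-1)-1$, $j\ge1$. Each of them is annihilated by $p$, and at most $(n+2)/(2p-2)$ of them are needed. For $p=2$ we use Toda's theorem that the stable identity of $\mathbb{RP}^{2j}$ has order $2^{\phi(2j)}$ \cite[Corollary 3 to Theorem 4.3]{To}. Here $\phi(2j)\le j+1$ counts the integers in $[1,2j]$ which are $0$, $1$, $2$ or $4$ modulo $8$.
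\end{proof}

\subsection{Nilpotence of the Operator $\ep$}

\begin{Pro}\label{nilpotence}
Suppose that the homology of $\cS$ is concentrated in even degrees and annihilated by $p$. Let $n\ge0$.
\begin{enumerate}
\item We have $\ep^{\half+1}=0$ on $T_{n+1}(\cS)$.
\item If $2pw>n+2$, then $p^w$ annihilates the cokernel of $\pr\colon T_{n+1}(\cS)\to\Phi_{n+1}(\cS)$.
\end{enumerate}
\end{Pro}

\begin{proof}
Filter the morphism complexes by their covers $\tau_{\ge2w}$. The associated graded category is quasi-isomorphic to the homology $H_*\cS$, which is $\ff_p$-linear. We obtain a decreasing filtration $F^w$ of $F^0=\THH(\cS)$ whose associated graded is $\THH(H_*\cS)$. The Frobenius refines to maps $F^w\to(F^{pw})^{tC_p}$; see \cite{Bru} and \cite[Appendix A]{AMMN}. Thus $F^w$ is a $2w$-connective cyclotomic spectrum, and $F^w/F^{w'}$ has null Frobenius for $w<w'\le pw$.

Each $\gr^w=F^w/F^{w+1}$ is a retract of $\gr^w\ot\THH(\ff_p)$ as a cyclotomic spectrum. For $w=0$ this holds because $\gr^0=\THH(H_0\cS)$. For $w\ge1$ it holds $\TT$-equivariantly by $\ff_p$-linearity, and both spectra have null Frobenius.

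The trivial and the regular representation of $Q$ give cyclotomic maps
\[
\mathrm{triv},\ \mathrm{reg}\colon\THH(\sph[Q])\to\sph.
\]
Put $\eta=p\cdot\mathrm{triv}-\mathrm{reg}$. The module $\ff_p[Q]$ has a composition series with $p$ trivial factors. By additivity, $\THH(\ff_p)\ot\eta$ is null as a cyclotomic map. Hence so is $\gr^w\ot\,\eta$ for every $w$.

Let $\Delta\colon\cS\to\cS\ot\zz[Q]$ send a morphism $f$ of weight $q$ to $f\ot q$. Its composite with the trivial representation is the identity. Its composite with the regular representation is $\ind\circ\res$. Therefore $\ep$ is the composite
\[
\THH(\cS)\xrightarrow{\ \Delta\ }\THH(\cS)\ot\THH(\sph[Q])\xrightarrow{\id\ot\eta}\THH(\cS).
\]
Both maps respect the filtration. So $\ep$ is an endomorphism of the tower $(F^w)$ which is null on each $\gr^w$. Consequently the image of $\ep^w$ on $T_{n+1}(\cS)$ lies in the image of $\pi_{n+1}\TC(F^w\ot L)$.

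For $w\ge1$ the spectrum $\TC(\gr^w\ot L)$ is $(2w+1)$-connective by (T2). The connectivity of $\TC(F^w\ot L)$ tends to infinity by (T1). So $\TC(F^w\ot L)$ is $(2w+1)$-connective as well. Taking $w=\half+1$ proves the first claim.

The filtration respects the decomposition by $q$. Let $F^wX$ be the induced filtration of $X=X(\cS)$. As in Lemma \ref{sequence}, $F^wX$ is a cyclotomic quotient of $F^w$, and $\TC(F^wX\ot L)=\Sigma(F^wX\ot L)_{h\TT}$. The map $\ind\circ\res$ lands in the summand $q=1$. So the composite
\[
\gr^wX\to\gr^w\xrightarrow{\ \ep\ }\gr^w\to\gr^wX
\]
is multiplication by $p$, which is thus $\TT$-equivariantly null. It follows that $p^w\Phi_{n+1}(\cS)$ lies in the image of $\pi_{n+1}\TC(F^wX\ot L)$.

It remains to show that $\TC(F^w\ot L)\to\TC(F^wX\ot L)$ is onto on $\pi_{n+1}$ if $2pw>n+2$. By (T1) we may replace $F^w\to F^wX$ by $F^w/F^{pw}\to F^wX/F^{pw}X$. This projection has a $\TT$-equivariant section. Both sides have null Frobenius, so the section can be made cyclotomic.
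\end{proof}

\section{Nil-Groups of Cyclic $p$-Groups}\label{cyclic}

\subsection{The Upper Bound}

\begin{Th}\label{upper}
For $n\ge0$ we have $\NK_n(\zz C)\cong T_{n+1}(\cS(C))$ and
\[
e(\NK_n(\zz C))\le(k-1)(\half+1)+\ell(n).
\]
\end{Th}

\begin{proof}
Put $a_k=(k-1)(\half+1)$. We first prove $e(T_{n+1}(\cS(C)))\le a_k+\ell(n)$ by induction on $k$. The case $k=1$ is Proposition \ref{top}. Let $k\ge2$ and use the notation of Example \ref{example}. For $1<j<k$ we have exact sequences
\[
T_{n+1}(\cS_{0,j-1})\to T_{n+1}(\cS_{0,j})\to T_{n+1}(\cS_{j-1,j})
\]
whose maps commute with $\ep$. By Lemma \ref{layers}, Proposition \ref{nilpotence} applies to the $k-1$ categories $\cS_{j-1,j}$ with $1\le j<k$. With \eqref{relations} we get $p^{a_k-1}\ep=\ep^{a_k}=0$ on $T_{n+1}(\cP)$.

Since $\ell(n)\le\half$, we have $a_{k-1}+\ell(n)\le a_k-1$. By induction, $p^{a_k-1}$ annihilates $T_{n+1}(\tilde\cP)\cong T_{n+1}(\cS(H))$. As $p=\ep+\ind\circ\res$, it follows that $p^{a_k}$ annihilates $T_{n+1}(\cP)$. The sequence \eqref{PSE} and Proposition \ref{top} complete the induction.

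We finally remove the completion in Proposition \ref{model}. The groups $\NK_n=\NK_n(\zz C)$ are $p$-primary torsion \cite{We}. In the exact sequence
\[
0\to\mathrm{Ext}(\zz/p^\infty,\NK_n)\to\pi_n\big(\NK(\zz C)^\wedge_p\big)\to\Hom(\zz/p^\infty,\NK_{n-1})\to0
\]
the middle term has finite exponent and the right term is torsion free. So the right term vanishes for all $n\ge0$. Hence $\NK_n$ has no nonzero divisible subgroup and embeds into the left term. It therefore has finite exponent and equals the left term.
\end{proof}

For $k=1$ the bound is an equality by Proposition \ref{top}.

\subsection{Lifting Homology Classes to $\THH(\zz)$}

\begin{Le}\label{lift}
Let $\TT_p$ act on $\THH(\zz)$ through $\TT$. For every $i\ge0$ the truncation $\THH(\zz)\to\zz_p$ induces a surjection
\[
\pi_{2i}\THH(\zz)_{h\TT_p}\to H_{2i}(B\TT_p;\zz_p).
\]
\end{Le}

\begin{proof}
Let $U=\THH(\zz/\sph[z])$, where $z\mapsto p$. Then $\pi_*U$ is a polynomial ring over $\zz_p$ on a class of degree two \cite{KN}. Let $D$ be the cofiber of the equivariant map $\THH(\zz)\to U$. Non-equivariantly this map is a base change of $\mathrm{HH}(\zz[z])\to\zz[z]$, whose cofiber is $\Sigma^2\zz[z]$. So $D\simeq\Sigma^2U$ as a spectrum. Hence $\pi_*D_{h\TT_p}$ is even and torsion free.

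Put $R=U^{h\TT}$ and $R'=U^{h\TT_p}$. The homotopy fixed point spectral sequences degenerate. So $R_*$ and $R'_*$ are even and torsion free, and they surject onto $U_*$. Choose a complex orientation $x$ of $R$ which lifts the additive orientation of the $\zz$-algebra $U$. The map $R\to U$ is equivariant for the trivial action on $R$. So $x$ determines classes $a\in R_{-2}$ and $b\in R'_{-2}$ with $R_*/a=U_*=R'_*/b$. The graded ring $R'_*$ is $b$-adically complete, and in it $a=[p](b)$.

The formal group law is additive modulo $a$. So $a=pb+ab^2h(b)$ for a power series $h$ over $R_*$. This gives $a=pbv$ with the unit $v=(1-b^2h(b))^{-1}$. The logarithm of the formal group law has the form $\log x=\sum_{j\ge0}c_jx^{j+1}/(j+1)$ with $c_j\in R_{2j}$ and $c_0=1$. Since $p^j/(j+1)\in\zz_{(p)}$, the series
\[
y=\sum_{j\ge0}c_j\,\frac{p^j}{j+1}\,(bv)^{j+1}
\]
defines an element of $R'_{-2}$, which is a unit multiple of $b$. Its image in $\pi_{-2}(U_\qq)^{h\TT_p}$ is $\frac1p\log a=\log b$. This is the image of the standard generator $y_0\in H^2(B\TT_p;\zz)\subset H^2(B\TT_p;\qq)$ under the unit map $\qq=\sph_\qq\to U_\qq$.

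We have $\pi_*U^{t\TT_p}=R'_*[y^{-1}]$. Let $\partial\colon\pi_{2i+2}U^{t\TT_p}\to\pi_{2i}U_{h\TT_p}$ be the boundary map of the norm sequence, and put $\beta=\partial(y^{-i-1})$. By naturality of $\partial$, the class $\beta$ is rationally the image of $\partial(y_0^{-i-1})$ under the unit map. The class $\partial(y_0^{-i-1})$ generates $H_{2i}(B\TT_p;\zz)$.

The unit map factors through $\THH(\zz)$. So the image of $\beta$ in $\pi_{2i}D_{h\TT_p}$ is torsion, hence zero. Thus $\beta$ lifts to $\pi_{2i}\THH(\zz)_{h\TT_p}$. This group injects into $\pi_{2i}U_{h\TT_p}$, because $\pi_{2i+1}D_{h\TT_p}=0$. So the lift agrees rationally with the image of $\partial(y_0^{-i-1})$, and it maps to a generator of $H_{2i}(B\TT_p;\zz_p)$.
\end{proof}

\subsection{The Lower Bound}

\begin{Pro}\label{large}
Let $k\ge2$ and $n\ge0$. Then $\Phi_{n+1}(\cP)$ contains an $\Aut(C)$-invariant element of order at least $p^{(k-1)\half}$.
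\end{Pro}

\begin{proof}
Put $i=\half$ and $X=X(\cP)$. We first find such an element in $\pi_{2i}X_{h\TT}$. The localization sequence for $\THH$ respects weights, so there is a cofiber sequence
\[
X(\zz C)\to X(\cY_{k-1})\to X.
\]
Let $\iota\colon\zz Q\to\cY_{k-1}$ be the inclusion of the endomorphism ring of $M_{k-1}$. Taking $H$-coinvariants gives a graded functor $\rho\colon\cY_{k-1}\to\zz Q$. We have $\rho\iota=\id$, and on $\cY_0$ the functor $\rho$ is the projection $\zz C\to\zz Q$.

Recall that $\THH(\zz C)=\THH(\zz)\ot\Sigma^\infty_+\mathcal LBC$, where $\mathcal L$ denotes the free loop space. The component of $g\in C$ has $\TT$-homotopy orbits $B\big((C\times\mathbb R)/\langle(g^{-1},1)\rangle\big)$. If $g$ is a generator, this is $B\TT_{p^k}$. The generators are exactly the elements with nontrivial image in $Q$. So $\rho\colon X(\zz C)_{h\TT}\to X(\zz Q)_{h\TT}$ has the form
\[
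\bigoplus_{\langle g\rangle=C}\THH(\zz)_{h\TT_{p^k}}\longrightarrow\bigoplus_{q\ne1}\THH(\zz)_{h\TT_p}.
\]
It is induced by maps $B\TT_{p^k}\to B\TT_p$ over $B\TT$. These have degree $p^{k-1}$ on $H_2$, hence degree $p^{(k-1)i}$ on $H_{2i}$.

The group $\Aut(Q)$ permutes the summands on the right simply transitively. By Lemma \ref{lift} there is thus an invariant class $\beta\in\pi_{2i}X(\zz Q)_{h\TT}$ each of whose components maps to a generator of $H_{2i}(B\TT_p;\zz_p)$. The image $\xi\in\pi_{2i}X_{h\TT}$ of $\iota\beta$ is $\Aut(C)$-invariant. Suppose that $p^j\xi=0$. Then $p^j\iota\beta$ comes from $X(\zz C)_{h\TT}$. Applying $\rho$, we see that $p^j\beta$ comes from there too. Passing to homology gives $j\ge(k-1)i$.

We now pass from $\TT$ to its finite subgroups. The homotopy groups of $X$ are finite $p$-groups, because the homology groups of $\cP$ are. Let $m$ run through the powers of $p$ and consider the cofiber sequences
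\[
(\TT/C_m)_+\to S^0\to S^{\mathbb C(m)}
\]
and their duals. The transition maps $S^{\mathbb C(m)}\to S^{\mathbb C(pm)}$ have degree $p$. By the homotopy orbit spectral sequence, the direct system $\pi_j(X\ot S^{\mathbb C(m)})_{h\TT}$ and the inverse system $\pi_j(X\ot S^{-\mathbb C(m)})_{h\TT}$ are essentially zero for each $j$. The dual of $(\TT/C_m)_+$ is $\Sigma^{-1}(\TT/C_m)_+$. We obtain $\Aut(C)$-equivariant isomorphisms of finite groups
\[
\varinjlim_m\pi_{2i}X_{hC_m}\cong\pi_{2i}X_{h\TT}\cong\varprojlim_m\pi_{2i+1}X_{hC_m}.
\]
For large $m$, the class $\xi$ therefore has an invariant preimage in $\pi_{2i}X_{hC_m}$, and its image in $\pi_{2i+1}X_{hC_m}$ has the same order as $\xi$. Since $\pi_nX_{hC_m}$ is a summand of $\Phi_{n+1}(\cP)$, this settles both parities of $n$.
\end{proof}

\begin{Th}\label{lower}
For $n\ge1$ there is an $\Aut(C)$-invariant element $x\in\NK_n(\zz C)$ which restricts to zero on all proper subgroups and has order $p^j$, where
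\[
j\ge\begin{cases}\ell(n)-1&\text{if }k=1,\\[2pt] (k-1)\half-\delta n/2-\ell(n+1)-k-3&\text{if }k\ge2.\end{cases}
\]
Here $\delta$ is as in Theorem B.
\end{Th}

\begin{proof}
We identify $\NK_n(\zz C)$ with $T_{n+1}(\cS(C))$. For $k=1$ use Proposition \ref{top} and $\NK_n(\zz)=0$.

Let $k\ge2$. The cokernel of $\pr\colon T_{n+1}(\cP)\to\Phi_{n+1}(\cP)$ is annihilated by $p^w$ for some $w\le\delta n/2+3$. For $k\ge3$ this is Lemma \ref{coker}. For $k=2$ it follows from Proposition \ref{nilpotence}, since then $\cP=\cS_{0,1}$. Let $\xi\in\Phi_{n+1}(\cP)$ be as in Proposition \ref{large}, and choose $y$ with $\pr y=p^w\xi$. The element
\[
z=\ep\sum_{a\in\Aut(C)}ay\ \in\ T_{n+1}(\cP)
\]
is invariant, and $\res z=0$ by \eqref{relations}. Since $\pr\circ\ind=0$, we have $\pr z=(p-1)p^{k+w}\xi$. Let $x$ be the image of $z$ in $T_{n+1}(\cS(C))$. It is invariant, and it restricts to zero on $H$ by Example \ref{example}. By \eqref{PSE} and Proposition \ref{top}, the kernel of $T_{n+1}(\cP)\to T_{n+1}(\cS(C))$ is annihilated by $p^{\ell(n+1)}$. This gives the estimate.
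\end{proof}

\section{Applications}

\subsection{Induction and Transfer for Virtually Cyclic Groups}

Let $V=G\rtimes_\alpha\zz$, where $G$ is finite and $\alpha$ has order $m$. The subgroup $Z=m\zz$ is central, and $F=V/Z$ has order $m|G|$. For $Z\le U\le V$ the groups $K_n(\zz U)$ form a Mackey functor on the subgroups of $F$. It is a Frobenius module over the Swan rings, that is, the Grothendieck rings of lattices with respect to exact sequences. This observation goes back to Farrell and Hsiang; see \cite[Section 4]{HL}.

Induction, restriction, conjugation and tensoring with a lattice are defined naturally on modules over the transport groupoids of all $V$-sets. So they commute with assembly maps (compare \cite{BL}), and the same structure is induced on the cokernels $\cN_n(U)$.

\begin{Pro}\label{reduction}
Let $p^k>1$ be the largest order of a $p$-element of $G$.
\begin{enumerate}
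\item For $n\geq 0$ we have $e(\cN_n(V))\le(k-1)(\half+1)+\ell(n)+2v_p(|F|)$.
\item For $n\geq 1$ we have $e(\cN_n(V))\ge j-v_p(|F|)$, with $j$ as in Theorem \ref{lower}.
\end{enumerate}
\end{Pro}

\begin{proof}
In the Swan ring of $F$ the element $|F|^2$ is a sum of elements induced from cyclic subgroups \cite{Sw}. By Frobenius reciprocity, $|F|^2\cN_n(V)$ lies in the sum of the images of those $\cN_n(U)$ for which $U/Z$ is cyclic. Such a $U$ is abelian, since $Z$ is central. Its torsion subgroup $G'=U\cap G$ embeds into $U/Z$, so $G'$ is cyclic. Thus $U\cong G'\times\zz$ and $\cN_n(U)\cong\NK_n(\zz G')^2$. By \cite[Theorem A]{HL}, the group $\NK_n(\zz G')_{(p)}$ is generated by homomorphic images of the groups $\NK_n(\zz P)_{(p)}$, where $P$ runs through the $p$-subgroups of $G'$. These $P$ are cyclic of order at most $p^k$. Theorem \ref{upper} gives the first claim.

Let $C\le G$ be cyclic of order $p^k$ and put $U=C\times Z$. Let $x\in\NK_n(\zz C)\subset\cN_n(U)$ be the element of Theorem \ref{lower}. We evaluate $\res^V_U\ind_U^Vx$ by the double coset formula. For $g\in V$ we have $U\cap g^{-1}Ug=(C\cap g^{-1}Cg)\times Z$. If $g$ does not normalize $C$, its term vanishes, because $x$ restricts to zero on proper subgroups of $C$. If $g$ normalizes $C$, it acts on $U$ by an automorphism of $C$ times the identity of $Z$, so its term is $x$. Hence
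\[
\res^V_U\ind_U^Vx=[N_V(C):U]\cdot x.
\]
The index divides $|F|$, which proves the second claim.
\end{proof}

\subsection{Torsion Results}

\begin{proof}[Proof of Theorems A and B]
By the decompositions recalled in the introduction it suffices to treat $V=G\rtimes_\alpha\zz$, and we have $e(\cN_n(V))=e(\NK_n(\zz G;\alpha))$. If $p$ does not divide $|G|$, this number is zero by \cite[Theorem 1.2]{Lue}. If $p$ divides $|G|$, the first bound of Proposition \ref{reduction} is the $p$-adic valuation of the integer in Theorem A. Letting $p$ vary proves Theorem A. The same bound gives the upper estimates of Theorem B. The lower estimates follow from the second bound of Proposition \ref{reduction} and Theorem \ref{lower}, since $\ell(n)=\log_pn+O(1)$.
\end{proof}

\subsection{The Relative Assembly Map}

\begin{proof}[Proof of Theorem C]
Let $V$ be infinite virtually cyclic with maximal finite normal subgroup $G$. Every subgroup of $G$ commutes with an infinite cyclic subgroup of $V$. Conversely, a subgroup $C_{p^j}\times\zz$ of $V$ has infinite abelian image in $V/G$, which is infinite cyclic or infinite dihedral. This image is torsion free, so $C_{p^j}\le G$. Hence the number $k$ of Theorem C is the supremum of the numbers $k$ of Theorem B over the infinite virtually cyclic subgroups of $\Gamma$.

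For a $\Gamma$-CW-complex $Y$ let $\mathcal H_n(Y)$ be the relative term of the projection $Y\times E_{\Fin}(\Gamma)\to Y$ in the theory $H^\Gamma_*(-;\mathbf K_\zz)$. This is a $\Gamma$-homology theory. By split injectivity we have $\mathcal H_n(E_{\VC}(\Gamma))=\cN_n(\Gamma)$, and $\mathcal H_n(\Gamma/V)=\cN_n(V)$ for virtually cyclic $V$. The skeletal filtration gives a first quadrant spectral sequence
\[
E^1_{a,b}=\bigoplus_\sigma\cN_b(\Gamma_\sigma)\ \Longrightarrow\ \cN_{a+b}(\Gamma),
\]
where $\sigma$ runs through the orbits of $a$-cells of $E_{\VC}(\Gamma)$. If $k=0$, it vanishes $p$-locally. In general at most $\min(n,d)+1$ terms contribute in total degree $n$, and each is bounded by Theorem A. A bound for $|G|$ also bounds the order of $\alpha$. This proves the first two claims.

If $\Gamma$ satisfies (NM), then $\cN_n(\Gamma)\cong\bigoplus_V\cN_n(V)$, where $V$ runs through the conjugacy classes of maximal infinite virtually cyclic subgroups \cite[Example 6.4]{LW}. As the finite subgroups have bounded order, these $V$ fall into finitely many isomorphism classes. So $e(\cN_n(\Gamma))$ is the maximum of finitely many of the numbers $e(\cN_n(V))$. One of these groups realizes $k$, and the third claim follows from Theorem B.
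\end{proof}

The corollary in the introduction follows, because the lower bounds tend to infinity whenever $k\ge1$.

\begin{thebibliography}{99}
\bibitem{AMMN} B. Antieau, A. Mathew, M. Morrow, T. Nikolaus, \emph{On the Beilinson fiber square}, Duke Math. J. 171 (2022).
\bibitem{Arn} J. E. Arnold, \emph{Homological algebra based on permutation modules}, J. Algebra 70 (1981).
\bibitem{Bar} A. Bartels, \emph{On the domain of the assembly map in algebraic $K$-theory}, Algebr. Geom. Topol. 3 (2003).
\bibitem{BL} A. Bartels, W. L\"uck, \emph{Induction theorems and isomorphism conjectures for $K$- and $L$-theory}, Forum Math. 19 (2007).
\bibitem{BM} H. \"O. Bay\i nd\i r, T. Moulinos, \emph{Algebraic $K$-theory of $\THH(\ff_p)$}, arXiv:2009.05827.
\bibitem{Bru} M. Brun, \emph{Topological Hochschild homology of $\zz/p^n$}, J. Pure Appl. Algebra 148 (2000).
\bibitem{CPT} T. Chinburg, G. Pappas, M. J. Taylor, with an appendix by M. Morrow, \emph{The Nil $K$-groups of finite groups}, arXiv:2609.13908.
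\bibitem{CMM} D. Clausen, A. Mathew, M. Morrow, \emph{$K$-theory and topological cyclic homology of henselian pairs}, J. Amer. Math. Soc. 34 (2021).
\bibitem{DKR} J. F. Davis, Q. Khan, A. Ranicki, \emph{Algebraic $K$-theory over the infinite dihedral group: an algebraic approach}, Algebr. Geom. Topol. 11 (2011).
\bibitem{DQR} J. F. Davis, F. Quinn, H. Reich, \emph{Algebraic $K$-theory over the infinite dihedral group: a controlled topology approach}, J. Topol. 4 (2011).
\bibitem{Dri} V. Drinfeld, \emph{DG quotients of DG categories}, J. Algebra 272 (2004).
\bibitem{DGM} B. I. Dundas, T. G. Goodwillie, R. McCarthy, \emph{The local structure of algebraic $K$-theory}, Springer, 2013.
\bibitem{FJ} F. T. Farrell, L. E. Jones, \emph{The lower algebraic $K$-theory of virtually infinite cyclic groups}, $K$-Theory 9 (1995).
\bibitem{GH} T. Geisser, L. Hesselholt, \emph{Topological cyclic homology of schemes}, Proc. Sympos. Pure Math. 67 (1999).
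\bibitem{Gru} J. Grunewald, \emph{The behavior of Nil-groups under localization and the relative assembly map}, Topology 47 (2008).
\bibitem{HL} I. Hambleton, W. L\"uck, \emph{Induction and computation of Bass Nil groups for finite groups}, Pure Appl. Math. Q. 8 (2012).
\bibitem{Hes} L. Hesselholt, \emph{On the $K$-theory of the coordinate axes in the plane}, Nagoya Math. J. 185 (2007).
\bibitem{HM} L. Hesselholt, I. Madsen, \emph{On the $K$-theory of finite algebras over Witt vectors of perfect fields}, Topology 36 (1997).
\bibitem{HN} L. Hesselholt, T. Nikolaus, \emph{Topological cyclic homology}, in: Handbook of Homotopy Theory, CRC Press, 2020.
\bibitem{KN} A. Krause, T. Nikolaus, \emph{B\"okstedt periodicity and quotients of DVRs}, Compos. Math. 158 (2022).
\bibitem{LT} M. Land, G. Tamme, \emph{$K$-theory and pushouts}, arXiv:2304.12812.
\bibitem{Lue} W. L\"uck, \emph{Relative assembly maps and the $K$-theory of Hecke algebras in prime characteristic}, arXiv:2402.05278.
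\bibitem{LS} W. L\"uck, W. Steimle, \emph{Splitting the relative assembly map, Nil-terms and involutions}, Ann. $K$-Theory 1 (2016).
\bibitem{LW} W. L\"uck, M. Weiermann, \emph{On the classifying space of the family of virtually cyclic subgroups}, arXiv:math/0702646.
\bibitem{MNN} A. Mathew, N. Naumann, J. Noel, \emph{On a nilpotence conjecture of J. P. May}, J. Topol. 8 (2015).
\bibitem{NS} T. Nikolaus, P. Scholze, \emph{On topological cyclic homology}, Acta Math. 221 (2018).
\bibitem{Sw} R. G. Swan, \emph{Induced representations and projective modules}, Ann. of Math. 71 (1960).
\bibitem{To} H. Toda, \emph{Order of the identity class of a suspension space}, Ann. of Math. 78 (1963).
\bibitem{We} C. Weibel, \emph{Mayer-Vietoris sequences and module structures on $NK_*$}, Lecture Notes in Math. 854, Springer, 1981.
\end{thebibliography}
\end{document}
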